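\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\def\dd{{\rm d}}\def\e{{\rm e}}\def\pt{\partial}
\def\tr{\mathop{\rm tr}}\def\Ric{{\rm Ric}}\def\II{{\rm II}}
\def\cA{{\cal A}}\def\cJ{{\cal J}}\def\cK{{\cal K}}\def\cL{{\cal L}}\def\sr{{\sf r}}

\title{Positive energy for hybrid brane worlds\\ in the Salam--Sezgin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a positive energy theorem for the hybrid Kaluza--Klein / Randall--Sundrum compactification of the Salam--Sezgin model found by Carter, Nielsen and Wiltshire. At positive brane tension this flux vacuum is warped and breaks supersymmetry. We show that regular maximal initial data which approach the vacuum and lie in its flux sector have non-negative ADM energy, and that only the vacuum has zero energy. The result holds for every non-negative tension. It assumes neither symmetry nor smallness, and it allows matter of non-negative energy density in the bulk and on the brane. The main ingredient is a sharp bound on the magnetic flux through a surface with boundary. We also correct the dilaton coupling and the hierarchy estimate of the original construction. Finally, we prove that regular hybrid compactifications to arbitrary four-dimensional Einstein spaces exist, as was conjectured there.
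\end{abstract}

\section{Introduction}

In a hybrid brane world the observed universe is a 4-brane in six dimensions, with one of its directions curled into a Kaluza--Klein circle. The circle shrinks smoothly to a bolt on either side of the brane, so the internal space is compact and the bulk has no singularities. Louko and Wiltshire \cite{LW} built such models in Einstein--Maxwell theory. Carter, Nielsen and Wiltshire \cite{CNW} carried the construction over to the Salam--Sezgin supergravity \cite{SS}, using the warped solutions of \cite{GGP,Agh}. They obtained a Newtonian potential for a test scalar field and exhibited exact gravitational waves. These calculations leave open whether the background is stable.

The stability results known to us for related backgrounds are perturbative. Kobayashi and Takamizu \cite{KT} analysed axisymmetric linear perturbations of the Einstein--Maxwell hybrid model. Linear perturbations of Salam--Sezgin vacua with conical 3-branes were studied in \cite{LP,Kick,PRS}. A linear analysis cannot identify a ground state, however. The ordinary Kaluza--Klein vacuum is linearly stable, yet it decays \cite{Witten} and admits data of negative energy \cite{BP}.

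Positive energy theorems with compact extra dimensions are available when the internal space has a parallel spinor \cite{Dai}, and for certain other fibres under topological hypotheses \cite{CLSZ,DS}. They involve no background flux, scalar potential or brane. The weighted positive mass theorems of \cite{BO,CZ} include a dilaton but concern Euclidean ends. The usual supergravity argument does not apply either, since the background of \cite{CNW} has a varying dilaton and hence no Killing spinor.

Our purpose is to prove that this background nevertheless has the least energy in its flux sector, at the fully nonlinear level (Theorem \ref{main}). The closest precedent for the method is the proof of the Horowitz--Myers conjecture by Brendle and Hung \cite{BH}. As they do, we use the minimal slicing of Schoen and Yau \cite{SYs} with a free boundary to descend to a surface, and we study that surface by means of parallel curves. Their inequality controls the length of the boundary. Here we need a different one, which controls the flux and is saturated by the warped background. That inequality, Proposition \ref{disc}, is the principal new step. The passage to a compact problem adapts an idea of Lohkamp \cite{Loh}.

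Section \ref{sec:vac} describes the background, and Section \ref{sec:data} defines the initial data and states the theorem. The flux bounds are derived in Section \ref{sec:flux}, and the proof is completed in Section \ref{sec:pos}. Section \ref{sec:hier} reconsiders the hierarchy of scales. Appendix \ref{app} constructs the curved branes anticipated in \cite{CNW}.

\section{The fluxbrane and the thin brane}\label{sec:vac}

The bulk and brane Lagrangians of \cite{CNW}, written in the Einstein frame, are
\begin{equation}
\frac{R^E}{4\kappa^2}-\frac14(\pt\phi)^2-\frac14\e^{\kappa\phi}F^E_{ab}F^{E\,ab}-\frac{\Lambda}{2\kappa^2}\e^{-\kappa\phi}
\qquad\hbox{and}\qquad-\frac{T}{\kappa^2}\e^{-\lambda\kappa\phi},
\end{equation}
with $\Lambda>0$. The spacetime consists of two mirror copies of a region ${\cal M}$ bounded by the brane. We pass to the string frame,
\begin{equation}
g=\e^{-\kappa\phi}g^E,\qquad f=-2\kappa\phi,\qquad F=\sqrt2\,\kappa F^E .
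\end{equation}
With $|F|^2=\frac12F_{ab}F^{ab}$, and with the Gibbons--Hawking term included, the action becomes
\begin{equation}\label{action}
\frac1{2\kappa^2}\left[\int_{\cal M}\e^{-f}\left(R+|\nabla f|^2-|F|^2-2\Lambda\right)+2\int_{\pt\cal M}\e^{-f}\big(K-U(f)\big)\right].
\end{equation}
Extrinsic curvatures of boundaries refer to the outward unit normal $\eta$. The brane of \cite{CNW} has
\begin{equation}\label{Uexp}
U(f)=T\e^{(2\lambda-1)f/4},
\end{equation}
but we allow a general smooth function $U$.

The bulk equations are $\dd F=0$, $\dd(\e^{-f}{*F})=0$ and
\begin{align}
R_{ab}+\nabla_a\nabla_bf&=F_{ac}F_b{}^c,\label{einstein}\\
R_f\equiv R+2\Delta f-|\nabla f|^2&=|F|^2+2\Lambda .\label{dilaton}
\end{align}
The combination $R_f$ is Perelman's weighted scalar curvature \cite{Per}. If $h_{ij}$ is the induced metric, the junction conditions are
\begin{equation}\label{junction}
K_{ij}=-U'h_{ij},\qquad K-\pt_\eta f=U-U' .
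\end{equation}
As in \cite{CNW,KT}, the magnetic field is continuous across the brane. Thus $F$ is odd under the reflection, and its pull-back to the brane vanishes.

Fix $\tau\ge0$ and put $\beta=\sqrt{\tau^2+2\Lambda}$. The vacuum is the product of Minkowski space with a disc $\Sigma$, whose coordinates are $0\le\sigma\le\pi/2$ and $\theta\sim\theta+2\pi$. The fields on $\Sigma$ are
\begin{equation}\label{vac}
\begin{gathered}
\gamma=\frac{\dd\sigma^2}{B^2}+\frac{\sin^2\!\sigma\,\dd\theta^2}{(\beta+\tau)^2},\qquad B=\beta+\tau\cos\sigma,\\
f_0=f_b+\ln\frac B\beta,\qquad F_0=B\,{\rm vol}_\gamma=\frac{\sin\sigma\,\dd\sigma\wedge\dd\theta}{\beta+\tau},
\end{gathered}
\end{equation}
where $f_b$ is constant. The Gauss curvature of $\gamma$ is $B(B+\tau\cos\sigma)$. Also $\nabla^2f_0=-\tau B\cos\sigma\,\gamma$ and $|\nabla f_0|^2=\tau^2\sin^2\!\sigma$. The field equations follow by substitution. There is a smooth bolt at $\sigma=0$, and the flux through the disc is
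\begin{equation}\label{Phi0}
\Phi_0=\frac{2\pi}{\beta+\tau}.
\end{equation}
This is the geometry of \cite{CNW}. Their radial coordinate, which we write as $\sr$, is given by $\sr^4=\e^{-f_0}$, and their shape parameter is $\rho_b=(\beta-\tau)/(\beta+\tau)$.

The brane at $\sigma=\pi/2$ is totally geodesic and has $\pt_\eta f_0=-\tau$. So (\ref{junction}) requires $U(f_b)=\tau$ and $U'(f_b)=0$. For (\ref{Uexp}) with $T>0$ this means $\lambda=\frac12$ and $T=\tau$, which is the scale invariant coupling of \cite{Agh,BHT}.\footnote{Ref.~\cite{CNW} gives another value of $\lambda$. In terms of its metric function $\Delta(\sr)$, the scalar junction condition, with a unit normal and both sides of the brane counted, is $\lambda T\sr_b^{-2\lambda}=2\sqrt{\Delta(\sr_b)}/\sr_b^2$. The Israel condition is $T\sr_b^{-2\lambda}=4\sqrt{\Delta(\sr_b)}/\sr_b^2$. Hence $\lambda=\frac12$. The position of the brane is unaffected.}
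Except in the Appendix we assume that
\begin{equation}\label{Umin}
U(f)\ge U(f_b)=\tau\quad\hbox{for all }f .
\end{equation}
This includes the model of \cite{CNW}, where $U$ is constant and $f_b$ is a modulus. It also includes couplings such as $U=\tau\cosh(f-f_b)$, which fix the modulus.

\section{Initial data and their energy}\label{sec:data}

\subsection{The constraints}

Let $M$ be a spacelike slice of ${\cal M}$ which meets the brane orthogonally. From now on $g$, $f$ and $F$ denote the fields induced on $M$, and $H$ is the mean curvature of $\pt M$. Define
\begin{equation}\label{Pp}
P=R_f-|F|^2-2\Lambda\quad\hbox{in }M,\qquad p=H-\pt_\eta f-\tau\quad\hbox{on }\pt M .
\end{equation}
Let $k$ be the extrinsic curvature of the slice, $\dot f$ the normal derivative of $f$, and ${\cal E}$ the electric field. Add twice the normal--normal component of (\ref{einstein}) to (\ref{dilaton}) and use the Gauss equation. Together with (\ref{junction}) this gives the constraints
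\begin{equation}\label{constraints}
P=|k|^2-(\tr k-\dot f)^2+|{\cal E}|^2,\qquad p=U(f)-\tau .
\end{equation}
Further fields, such as the Kalb--Ramond field or matter on the brane, add positive multiples of their energy densities to the right-hand sides.

The slice is maximal in the Einstein frame if $\tr k=\frac54\dot f$. In that case
\[
(\tr k-\dot f)^2=\tfrac1{25}(\tr k)^2\le\tfrac15|k|^2 .
\]
Therefore maximal data with non-negative matter energy density, and in particular time-symmetric data, satisfy
\begin{equation}\label{energycond}
P\ge0,\qquad p\ge0 .
\end{equation}
These two inequalities and the Bianchi identity are the only consequences of the field equations that we shall need.

\subsection{Asymptotic and topological conditions}

The long range fields are a metric $q$, a Kaluza--Klein one-form $\cA$ and a scalar $\psi$. They are defined for large $r=|x|$ in $\mathbb R^3$, and they deform the vacuum into
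\begin{equation}\label{KK}
\hat g=q+\frac{\dd\sigma^2}{B^2}+\frac{\sin^2\!\sigma\,(\dd\theta+\cA)^2}{(\beta+\tau)^2},\qquad
\hat f=f_0+\psi,\qquad\hat F=F_0-\frac{\dd(\cos\sigma\,\cA)}{\beta+\tau}.
\end{equation}
Let $M$ be a connected oriented five-manifold with boundary. We call smooth data $(M,g,f,F)$ {\it admissible} if the following conditions hold.
\begin{enumerate}
\item[(i)] $F$ is closed and its pull-back to $\pt M$ vanishes.
\item[(ii)] Outside a compact set, $M=\{r>r_0\}\times\Sigma$. For some $\epsilon>0$, the $j$th derivatives of $q-\delta$, $\cA$ and $\psi$ are $O(r^{-1/2-\epsilon-j})$ for $j\le2$. There is a one-form $\varpi$ with vanishing pull-back to $\pt M$ such that $F-\hat F=\dd\varpi$. The remainders $g-\hat g$, $f-\hat f$ and $\varpi$ are $O(r^{-3-\epsilon})$, together with their first two derivatives.
\item[(iii)] The flux of $F$ through every closed 2-cycle is zero. Its flux through every integral 2-cycle relative to $\pt M$ is an integer multiple of $\Phi_0$.
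\end{enumerate}
Condition (ii) allows the usual fall-off of the massless fields and asks the massive ones to decay faster. Condition (iii) defines the flux sector of the vacuum. It is automatic when $M=\mathbb R^3\times\Sigma$, because $H_2(M)=0$ and $H_2(M,\pt M)$ is generated by a fibre. No restriction is placed on the size or symmetry of the fields in the interior.

For the fields (\ref{KK}) the standard Kaluza--Klein formulae give $\hat p=0$ and
\[
\hat P=R_q+2\Delta_q\psi-|\nabla\psi|^2-\frac{\frac12\sin^2\!\sigma+\cos^2\!\sigma}{(\beta+\tau)^2}\,|\dd\cA|^2 .
\]
Hence admissible data obey
\begin{equation}\label{div}
P=\pt_i\cJ^i+O(r^{-3-\epsilon}),\qquad p=O(r^{-3-\epsilon}),\qquad
\cJ^i=\pt_jq_{ij}-\pt_iq_{jj}+2\pt_i\psi .
\end{equation}
If $P\ge0$ at large $r$, it follows that the limit
\begin{equation}
m=\lim_{r\to\infty}\oint\cJ^i\,\dd S_i
\end{equation}
exists in $(-\infty,\infty]$. It is the ADM integral of $\e^{-\psi}q$, which is the spatial metric in the four-dimensional Einstein frame. Put $V=\int_\Sigma\e^{-f_0}$. By (\ref{action}) Newton's constant satisfies $16\pi G_4=2\kappa^2/V$, so the energy is $Vm/2\kappa^2$.

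\begin{theorem}\label{main}
Let $\Lambda>0$ and $\tau\ge0$. All admissible data satisfying {\rm(\ref{energycond})} have $m\ge0$. If $m=0$, then $(M,g,f,F)$ is isometric to the vacuum slice $(\mathbb R^3\times\Sigma,\delta+\gamma,f_0,F_0)$.
\end{theorem}

For maximal data with $m=0$ the theorem gives $P=p=0$. The constraints then force $k$, $\dot f$, ${\cal E}$ and the matter energy densities to vanish as well.

\subsection{A quadratic form}

On a compact connected manifold $N$ of any dimension, with a metric and a two-form, define
\begin{equation}\label{Q}
Q(v)=\int_N\Big(4|\nabla v|^2+(R-|F|^2-2\Lambda)v^2\Big)+2\int_{\pt N}(H-\tau)v^2 .
\end{equation}
Let $f$ be any smooth function, and let $\dd\mu$ be $\e^{-f}$ times the volume or boundary measure. Integration by parts gives
\begin{equation}\label{Qu}
Q(\e^{-f/2}u)=\int_N\left(4|\nabla u|^2+Pu^2\right)\dd\mu+2\int_{\pt N}pu^2\,\dd\mu .
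\end{equation}
So $Q$ is positive definite on $H^1(N)$ if some $f$ has $P>0$ and $p\ge0$. Conversely, suppose that $Q$ is positive definite, and let $v>0$ be its lowest eigenfunction. Then $f=-2\ln v$ has $P>0$ and $p=0$.

\section{Bounds on the magnetic flux}\label{sec:flux}

\subsection{Two dimensions}

\begin{proposition}\label{disc}
Let $S$ be a compact connected oriented Riemannian surface with non-empty boundary. Let $F$ be a two-form on $S$ with $\Phi\equiv|\int_SF|\ge\Phi_0$. Then there is a positive Lipschitz function $v$ with $Q(v)\le0$.
\end{proposition}

\begin{proof}
Write $|S|$ for the area of $S$ and $L_0$ for the length of its boundary. The Gauss--Bonnet theorem and the Cauchy--Schwarz inequality give
\[
Q(1)\le4\pi\chi(S)-2\tau L_0-2\Lambda|S|-\Phi^2/|S| .
\]
This is negative unless $S$ is a disc. For a disc with $\tau=0$ it is at most $4\pi-2\beta\Phi\le0$. We may therefore assume that $S$ is a disc and $\tau>0$.

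Let $d$ be the distance from $\pt S$ and $l$ its maximum. Let $A(t)$ be the area of $\Omega_t=\{d>t\}$. We use the following facts about parallel curves, which go back to Fiala and Hartman. They are proved in \cite[Ch.~4]{SST} and \cite[\S2]{BH}.
\begin{itemize}
\item $A$ is Lipschitz and $A'=-L$ almost everywhere. Here $L\ge0$ is bounded, $L(0+)\le L_0$, and $L(t)-Ct$ is non-increasing for some constant $C$.
\item For almost every $t\in(0,l)$, the region $\Omega_t$ has $\chi(\Omega_t)\ge1$ and a piecewise smooth boundary of length $L(t)$. The total geodesic curvature of this boundary, corners included, is at most $-L'(t)$.
\end{itemize}
The second fact and Gauss--Bonnet imply
\begin{equation}\label{FH}
\int_{\Omega_t}R\ge4\pi+2L'(t)\qquad\hbox{for almost every }t .
\end{equation}

We take a trial function which depends only on $d$, as in the method of interior parallels \cite{PW}. Our choice is
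\begin{equation}\label{trial}
v^2=w(d),\qquad w(t)=\e^{\alpha A(t)},\qquad\alpha=\tau/L_0 .
\end{equation}
Then $w'=-\alpha Lw\le0$ and $w(l)=1$. Put $X=w(0)>1$. The coarea formula gives
\[
\int_S4|\nabla v|^2=\alpha^2\int_0^lwL^3\,\dd t .
\]
Next write $w(d)=X+\int_0^dw'\,\dd t$. Gauss--Bonnet on $S$ and (\ref{FH}) give
\[
\int_SRv^2+2\int_{\pt S}Hv^2=4\pi X+\int_0^lw'(t)\Big(\int_{\Omega_t}R\Big)\dd t\le4\pi-2\alpha\int_0^lwLL'\,\dd t .
\]
With the choice (\ref{trial}) the two integrands add up to a total derivative:
\begin{equation}\label{total}
\int_S\left(4|\nabla v|^2+Rv^2\right)+2\int_{\pt S}Hv^2\le4\pi-\alpha\int_0^l(wL^2)'\,\dd t\le4\pi+\alpha XL_0^2 .
\end{equation}
The last step is valid even though $L$ may jump. Indeed $wL^2-C't$ is non-increasing for some $C'$, so the integral of $(wL^2)'$ is at least the difference of the end values.

The tension contributes $-2\tau XL_0$ to $Q(v)$, and our value of $\alpha$ gives
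\[
\alpha XL_0^2-2\tau XL_0=-\tau^2X/\alpha .
\]
For the remaining terms we use $A$ as the variable of integration:
\[
\int_Sv^2=\frac{X-1}\alpha,\qquad\int_Sv^{-2}=\frac{X-1}{\alpha X},\qquad
\int_S|F|^2v^2\ge\frac{\Phi^2}{\int_Sv^{-2}}=\frac{\alpha\Phi^2X}{X-1}.
\]
Since $\tau^2X+2\Lambda(X-1)=\tau^2+\beta^2(X-1)$, we obtain
\begin{equation}
Q(v)\le4\pi-\frac{\tau^2+\beta^2(X-1)}\alpha-\frac{\alpha\Phi^2X}{X-1}.
\end{equation}
The product of the two subtracted terms is
\[
\Phi^2\Big[\beta^2+\tau^2+\beta^2(X-1)+\frac{\tau^2}{X-1}\Big]\ge\Phi^2(\beta+\tau)^2 .
\]
Their sum is therefore at least $2(\beta+\tau)\Phi$. By (\ref{Phi0}),
\[
Q(v)\le4\pi\,(1-\Phi/\Phi_0)\le0 .\qedhere
\]
\end{proof}

The threshold $\Phi_0$ is optimal for every $\tau\ge0$. The vacuum disc has $P=p=0$, so its form $Q$ is non-negative, and it becomes positive definite when $F_0$ is scaled down by any amount.

Minus the lowest eigenvalue of $Q$ plays the role of the warped effective potential of Douglas \cite{Doug}, for which lower bounds were studied in \cite{DDP}. In that language, the hybrid vacuum is an absolute minimum among all internal geometries with boundary that carry its flux.

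\subsection{Five dimensions}

\begin{proposition}\label{five}
Let $N$ be a compact connected oriented five-manifold with boundary, and let $F$ satisfy {\rm(i)} and {\rm(iii)} on $N$. Suppose there are closed one-forms $\omega_1,\omega_2,\omega_3$ with integer periods such that
\[
\int_NF\wedge\omega_1\wedge\omega_2\wedge\omega_3\ne0 .
\]
Then there is no metric on $N$ for which $Q$ is positive definite.
\end{proposition}

\begin{proof}
Suppose otherwise, and choose $f$ with $P>0$ and $p\ge0$. We first show that these inequalities pass to a hypersurface, as in \cite{SYs,BH}.

We need the following existence theorem; see \cite{Gru} and \cite[Theorems 2 and 4]{BK}. In a compact oriented Riemannian manifold $N$ of dimension $3\le n\le7$, every non-zero class in $H_{n-1}(N,\pt N;\mathbb Z)$ has a volume minimising representative. Up to multiplicities, it is a smooth oriented properly embedded hypersurface which meets $\pt N$ orthogonally.

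Apply this to the metric $\e^{-2f/(n-1)}g$. Each component $S$ of the minimiser is then stable for the functional $\int_S\e^{-f}$. Let $\nu$ be its unit normal, ${\sf A}$ its second fundamental form, and $\II$ the second fundamental form of $\pt N$. The first variation gives $\tr{\sf A}=\pt_\nu f$. By the second variation formula, the lowest eigenfunction $\varrho>0$ of the stability operator satisfies
\begin{equation}\label{stab}
-\Delta_S\varrho+\nabla f\cdot\nabla\varrho\ge\big[(\Ric+\nabla^2f)(\nu,\nu)+|{\sf A}|^2\big]\varrho,\qquad
\pt_\eta\varrho=\II(\nu,\nu)\varrho .
\end{equation}
The Gauss equation gives
\[
R_f^N=R_f^S+2(\Ric+\nabla^2f)(\nu,\nu)+|{\sf A}|^2-(\tr{\sf A}-\pt_\nu f)^2,
\]
and the last term vanishes. Put $\tilde f=f-\ln\varrho$ on $S$. Then
\[
R^S_{\tilde f}=R^S_f+\frac2\varrho\left(-\Delta_S\varrho+\nabla f\cdot\nabla\varrho\right)+|\nabla\ln\varrho|^2\ge R_f^N .
\]
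Restriction to $S$ does not increase $|F|$. On the boundary, orthogonality gives $H_{\pt S}=H_{\pt N}-\II(\nu,\nu)$, so that
\[
H_{\pt S}-\pt_\eta\tilde f=H_{\pt N}-\pt_\eta f .
\]
Thus $(S,g|_S,\tilde f,F|_S)$ again has $P>0$ and $p\ge0$, with the same $\Lambda$ and $\tau$.

Now minimise in the class dual to $\omega_3$. The form $F\wedge\omega_1\wedge\omega_2$ is closed and has zero pull-back to $\pt N$. Its integral over the minimiser is therefore $\pm\int_NF\wedge\omega_1\wedge\omega_2\wedge\omega_3\ne0$. Keep one component on which the integral is non-zero, and repeat the construction with $\omega_2$ and then with $\omega_1$.

The outcome is a compact connected oriented surface $S$ with $\pt S\subset\pt N$ and $\int_SF\ne0$, whose form $Q$ is positive definite. By (iii), $S$ has non-empty boundary and $|\int_SF|\ge\Phi_0$. This contradicts Proposition \ref{disc}.
\end{proof}

\section{Positivity of the energy}\label{sec:pos}

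\subsection{A lower bound}

The next estimate tolerates small violations of (\ref{energycond}). This will be needed for the case of equality.

\begin{proposition}\label{lower}
Let $(M,g,f,F)$ be admissible and let $\cK\subset M$ be compact. There are constants $C$ and $\delta_0>0$ with the following property. Suppose that $P\ge P_*$ and $p\ge p_*$ everywhere, where $P_*$ and $p_*$ are continuous, supported in $\cK$, and bounded in absolute value by $\delta\le\delta_0$. Then
\begin{equation}\label{lowerbound}
Vm\ge I-C\delta^2,\qquad I=\int_MP_*\,\dd\mu+2\int_{\pt M}p_*\,\dd\mu .
\end{equation}
The constants can be kept fixed under uniformly small changes of $g$ and $f$ in $\cK$.
\end{proposition}

\begin{proof}
We may assume that $m$ is finite.

{\it Closing the end.} Let $\zeta$ be a smooth function of $r/s$ which equals $1$ for $r\le s$ and $0$ for $r\ge2s$. For large $s$, multiply $q-\delta$, $\cA$, $\psi$ and the three remainders in (ii) by $\zeta$. The new data satisfy (i). They are unchanged for $r\le s$ and equal the vacuum for $r\ge2s$. Identify opposite faces of the cube $|x^i|\le3s$ to obtain a compact manifold $N_s$. Let $O_s\subset N_s$ be the region $r\ge s$, which is the product of $\Sigma$ with a three-torus minus a ball.

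Condition (iii) holds on $N_s$. To see this, note that the interface $r=s$ is $S^2\times\Sigma$, whose first homology vanishes both absolutely and relative to $S^2\times\pt\Sigma$. By the Mayer--Vietoris sequence, every closed or relative 2-cycle is homologous to a sum of cycles of the same kind on the two sides. On the inner side (iii) is assumed. On $O_s$ it holds because $F-F_0$ is the derivative of a one-form with zero pull-back to the brane.

Take $\omega_i=b(x^i)\,\dd x^i$, where $b$ is a periodic bump function of unit integral supported near $|x^i|=3s$. Then $\int F\wedge\omega_1\wedge\omega_2\wedge\omega_3=\pm\Phi_0$. By Proposition \ref{five}, the form $Q$ on $N_s$ is not positive definite.

{\it The effect of the cut-off.} Equation (\ref{div}) holds for the new data uniformly in $s$. On $O_s$ we thus have $P=O(s^{-5/2-\epsilon})$ and $p=O(s^{-3-\epsilon})$. The measure $\dd\mu$ differs from its vacuum value by a factor $1+O(s^{-1/2-\epsilon})$. The new $\cJ^i$ vanishes for $r\ge2s$, so the divergence theorem gives
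\begin{equation}\label{shell}
\int_{O_s}P\,\dd\mu+2\int_{O_s\cap\pt N_s}p\,\dd\mu=-Vm+o(1)\qquad(s\to\infty).
\end{equation}

{\it Poincar\'e inequalities.} Let $u\in H^1(N_s)$, and let $c$ be its mean over $O_s$. Write $\|\nabla u\|$ for the norm in $L^2(N_s,\dd\mu)$. Then
\begin{equation}\label{poincare}
\begin{aligned}
\|u-c\|_{L^2(O_s)}+\|u-c\|_{L^2(O_s\cap\pt N_s)}&\le Cs\|\nabla u\|,\\
\|u-c\|_{L^2(\cK)}+\|u-c\|_{L^2(\cK\cap\pt N_s)}&\le C\|\nabla u\|,
\end{aligned}
\end{equation}
with $C$ independent of $s$. The first line is the scaled Poincar\'e inequality, combined with the trace inequality on the fixed disc $\Sigma$. For the second, apply the Poincar\'e inequality to two consecutive dyadic shells at radius $2^j$, whose volumes are of order $8^j$. The means of $u$ on the two shells differ by at most $C2^{-j/2}\|\nabla u\|$. Sum this geometric series from $O_s$ down to a fixed connected region containing $\cK$, and use the Poincar\'e and trace inequalities there.

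{\it Estimate of $Q$.} Insert $u=c+(u-c)$ into (\ref{Qu}). For $r\le s$ we use $P\ge P_*$ and $p\ge p_*$. By (\ref{poincare}), the terms involving $P_*$ and $p_*$ are at least
\[
c^2I-C\delta\big(|c|\,\|\nabla u\|+\|\nabla u\|^2\big).
\]
On $O_s$ the $L^2$ norms of $P$ and $p$ are $O(s^{-1-\epsilon})$. By (\ref{shell}) and (\ref{poincare}), the terms involving them are at least
\[
-c^2\big(Vm+o(1)\big)-Cs^{-\epsilon}|c|\,\|\nabla u\|-Cs^{-1/2-\epsilon}\|\nabla u\|^2 .
\]
Add $4\|\nabla u\|^2$ and absorb the cross terms. For small $\delta_0$ and large $s$ we find
\[
Q(\e^{-f/2}u)\ge\|\nabla u\|^2+c^2\big(I-Vm-C\delta^2-o(1)\big).
\]
If (\ref{lowerbound}) failed, $Q$ would be positive definite for large $s$, which we have excluded.
\end{proof}

Taking $P_*=p_*=0$ proves the inequality $m\ge0$ of Theorem \ref{main}.

\subsection{Data of zero energy}

Assume now that (\ref{energycond}) holds and $m=0$. As in \cite{SYm}, we first show that the data are critical. We then construct a parallel vector field.

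{\it The constraints are saturated.} Suppose that $P$ or $p$ is positive somewhere. Take $P_*$ or $p_*$ to be $\delta$ times a fixed bump function supported there. Then $I$ is a positive multiple of $\delta$, and (\ref{lowerbound}) gives $m>0$ for small $\delta$. Hence $P=p=0$.

{\it The static equations hold.} Let $h$ be a compactly supported symmetric tensor, which need not vanish on $\pt M$. Replace $g$ by $g+th$, keep $F$ fixed, and adjust $f$ so that the bulk measure $\dd\mu$ is unchanged. The new data are admissible and still have $m=0$. Their $P$ and $p$ are compactly supported and $O(t)$.

Use these functions as $P_*$ and $p_*$. Then (\ref{lowerbound}) gives $I(t)\le Ct^2$ for both signs of $t$, and so $I'(0)=0$. The variation of $\int R_f\,\dd\mu+2\int_{\pt M}(H-\pt_\eta f)\,\dd\mu$ at fixed measure is given in \cite[Proposition 2]{Lott}. Adding the Maxwell and tension terms, we have
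\[
I'(0)=-\int_Mh^{ab}\big(R_{ab}+\nabla_a\nabla_bf-F_{ac}F_b{}^c\big)\dd\mu-\int_{\pt M}\big(h^{ij}\II_{ij}+p\,h_{\eta\eta}\big)\dd\mu .
\]
Therefore
\begin{equation}\label{soliton}
R_{ab}+\nabla_a\nabla_bf=F_{ac}F_b{}^c\quad\hbox{in }M,\qquad\II=0\quad\hbox{on }\pt M .
\end{equation}

{\it Both parts of the mass vanish.} Evaluate (\ref{soliton}) on the horizontal vectors $\pt_i-\cA_i\pt_\theta$. The field $\cA$ enters only through terms quadratic in $\dd\cA$, so
\[
(\Ric_q)_{ij}+\pt_i\pt_j\psi=O(r^{-3-\epsilon}).
\]
The equation $P=0$ reads $R_q+2\pt_i\pt_i\psi=O(r^{-3-\epsilon})$. Comparing it with the trace of the previous equation, we see that $R_q$ and $\pt_i\pt_i\psi$ are separately $O(r^{-3-\epsilon})$. Thus the limits
\[
m_q=\lim\oint(\pt_jq_{ij}-\pt_iq_{jj})\,\dd S_i,\qquad m_\psi=\lim\oint\pt_i\psi\,\dd S_i
\]
exist, and the Einstein tensor of $q$ is $G_{ij}=-\pt_i\pt_j\psi+O(r^{-3-\epsilon})$.

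We use the standard formula $m_q=-2\lim\oint G_{ij}x^i\,\dd S_j$ for the ADM integral \cite{MT}. If $\bar\psi(r)$ is the spherical mean of $\psi$, it gives $m_q=8\pi\lim r^3\bar\psi''$. Now $(r^2\bar\psi')'=O(r^{-1-\epsilon})$ and $4\pi r^2\bar\psi'\to m_\psi$, so $m_q=-4m_\psi$. Since $m=m_q+2m_\psi=0$, we conclude that $m_q=m_\psi=0$.

{\it A parallel vector field.} Let $\cL=\Delta-\nabla f\cdot\nabla$. By (\ref{soliton}), the Bochner identity for a function $z$ takes the form
\begin{equation}\label{bochner}
\e^f\,{\rm div}\big[\e^{-f}(\cL z\,\nabla z-\nabla^2z\cdot\nabla z)\big]=(\cL z)^2-|\nabla^2z|^2-|\iota_{\nabla z}F|^2 .
\end{equation}
If $\pt_\eta z=0$, the vector field on the left has no flux through $\pt M$, because $\II=0$.

On the end we have $\pt_\eta x^i=O(r^{-3-\epsilon})$, with two derivatives. A correction supported near the brane therefore gives smooth functions $z^i$ on $M$ with $\pt_\eta z^i=0$ and $z^i-x^i=O(r^{-3-\epsilon})$, again with two derivatives. They satisfy $\cL z^i=O(r^{-3/2-\epsilon})$, so $\cL z^i\in L^2$. Up to errors $o(r^{-2})$, the components along $\mathbb R^3$ are
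\[
\cL z^i=-\pt_jq_{ij}+\tfrac12\pt_iq_{jj}-\pt_i\psi,\qquad
-\sum_j(\nabla^2z^j\cdot\nabla z^j)_i=\tfrac12\pt_iq_{jj}.
\]
When (\ref{bochner}) is summed over $z=z^1,z^2,z^3$, the flux at infinity is thus $-V(m_q+m_\psi)=0$. It follows that
\begin{equation}\label{reilly}
\sum_i\int_M\big(|\nabla^2z^i|^2+|\iota_{\nabla z^i}F|^2\big)\dd\mu=\sum_i\int_M(\cL z^i)^2\,\dd\mu .
\end{equation}
This identity persists if we add to each $z^i$ a compactly supported smooth function with zero normal derivative.

The images of such functions under $\cL$ are dense in $L^2(\dd\mu)$. Indeed, an element $y$ of their orthogonal complement is a smooth solution of $\cL y=0$ and $\pt_\eta y=0$. It obeys $\int\zeta^2|\nabla y|^2\dd\mu\le4\int y^2|\nabla\zeta|^2\dd\mu$, and the right side tends to zero as $s\to\infty$. So $y$ is constant, and it vanishes because $M$ has infinite volume.

We can therefore choose modified functions $z_n^i$ with $\cL z_n^i\to0$ in $L^2$. By (\ref{reilly}), both $\nabla^2z_n^1$ and $\iota_{\nabla z_n^1}F$ tend to zero in $L^2$. Extend $r$ by a positive constant over the interior of $M$. Compactly supported vector fields satisfy Hardy's inequality $\|\xi/r\|\le C\|\nabla\xi\|$, which we apply to $\xi=\nabla(z_n^1-z_{n'}^1)$. It shows that $\nabla z^1_n$ converges in $H^1_{\rm loc}$ to a field $Y=\nabla Z$ with $(Y-\nabla z^1)/r\in L^2$. This field is parallel, is tangent to $\pt M$, and has $\iota_YF=0$. It is non-zero, because $\nabla z^1/r\notin L^2$.

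{\it The data are the vacuum.} Contracting (\ref{soliton}) with $Y$ shows that $Y\cdot\nabla f$ is constant. The flow of $Y$ is complete and $f$ is bounded, so the constant is zero. The flow therefore preserves $g$, $f$ and $F$.

The function $Z$ grows linearly along the flow. Hence the flow carries any bounded region of $M$ out to infinity, where the fields converge to those of the vacuum. Compose the flow with translations of $\mathbb R^3$ which bring the image of a fixed point back to $x=0$. By the Arzel\`a--Ascoli theorem, a subsequence of these maps converges to an isometry from $(M,g,f,F)$ onto the vacuum slice. This completes the proof of Theorem \ref{main}.\qed

\section{The hierarchy problem}\label{sec:hier}

One aim of \cite{CNW} was to make the proper distance ${\cal D}$ from the brane to the bolt much larger than the circumference ${\cal C}$ of the brane. In the Einstein frame, (\ref{vac}) gives
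\begin{equation}
\frac{\cal D}{\cal C}=\frac{\beta+\tau}{2\pi}\int_0^{\pi/2}\Big(\frac\beta B\Big)^{1/4}\frac{\dd\sigma}B .
\end{equation}
Since $\beta\le B\le\beta+\tau<2\beta$, we have
\begin{equation}\label{ratio}
\frac15<\frac{\cal D}{\cal C}<\frac12
\end{equation}
for all $\tau\ge0$. A smooth bolt therefore produces no hierarchy between the two lengths. The opposite conclusion of \cite{CNW} rests on taking the period of their angular coordinate to be $4\pi/\Delta'(\sr_-)$, where $\sr_-$ is the position of the bolt. Regularity of their metric requires $4\pi\sr_-/\Delta'(\sr_-)$. With this factor restored, the modulus rescales ${\cal D}$ and ${\cal C}$ together.

The remedy used in the Einstein--Maxwell model \cite{KT} is a conical 3-brane at the bolt, and it is compatible with our theorem. The quotient of (\ref{vac}) by $\theta\sim\theta+2\pi/n$ has a 3-brane with deficit angle $2\pi(1-1/n)$. By (\ref{ratio}) it has ${\cal D}/{\cal C}>n/5$. Consider data on the quotient which lift to admissible $\mathbb Z_n$-invariant data on the $n$-fold branched cover. Their energy is $1/n$ times that of the lift, so Theorem \ref{main} applies to them, including the case of equality. In this orbifold sense the hierarchy can be arbitrarily large while the energy remains positive. The size of the hierarchy is then set by the choice of the 3-brane tension.

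\section{Conclusion}

The hybrid brane world of \cite{CNW} is the unique state of least energy among admissible maximal initial data, for every non-negative tension. This remains true when the modulus is fixed by any brane coupling which obeys (\ref{Umin}). The turning point of a tunnelling solution is a time-symmetric slice of zero energy that differs from the vacuum. Theorem \ref{main} therefore excludes every semiclassical decay whose turning point is admissible, whatever its symmetry.

The theorem concerns energy, and it does not describe the late-time evolution of perturbations. It does not cover general non-maximal slices, or slices with inner horizons or additional ends. The stability of the brane world black holes mentioned in \cite{CNW} is thus not decided here. Nor does the theorem exclude decays which leave the flux sector, such as those mediated by magnetic sources \cite{BRS}.

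As in \cite{CNW}, we have treated the bosonic theory classically and have imposed no Dirac quantisation condition on $\Phi_0$. Such a condition would restrict the values of $\tau$. For $\tau>0$ the flux (\ref{Phi0}) is smaller than its supersymmetric value, so it would have to lie in a $U(1)$ other than the gauged R-symmetry. The proof is the same in that case.

\appendix
\section{Branes with general Einstein geometry}\label{app}

It was argued in \cite{CNW} that the construction should extend to any four-dimensional Einstein metric $\bar g$, with $\Ric_{\bar g}=3\bar\lambda\bar g$. Curved solutions with singular sources have been found numerically \cite{TBHA,BMQ}, and the link between flatness and scale invariant branes is familiar from \cite{Agh,BHT}. We prove the following statement, which makes no claim about stability.

\begin{proposition}
Let $U$ be given by {\rm(\ref{Uexp})} with $T>0$ and $\lambda\ne\frac12$. Then there is a one-parameter family of hybrid compactifications with a smooth bolt and Einstein four-dimensional geometry. They have $\bar\lambda>0$ if $\lambda<\frac12$, and $\bar\lambda<0$ if $\lambda>\frac12$.
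\end{proposition}

\begin{proof}
Take the string frame metric $W(y)^2\bar g+\dd y^2+a(y)^2\dd\theta^2$, with $f=f(y)$ and $F=Ba\,\dd y\wedge\dd\theta$. The Maxwell equation gives $B=B_*\e^fW^{-4}$, where $B_*$ is constant. Put
\[
u=W'/W,\qquad v=a'/a,\qquad k=3\bar\lambda/W^2,\qquad\rho=\e^{-f}W^4a,\qquad h=-\rho'/\rho .
\]
The $\bar g$ and $\theta\theta$ components of (\ref{einstein}), and the difference between (\ref{dilaton}) and the trace of (\ref{einstein}), are
\begin{equation}\label{odes}
(\rho u)'=\rho k,\qquad(\rho v)'=-\rho B^2,\qquad(\rho f')'=\rho(2\Lambda-B^2).
\end{equation}
At the bolt $y=0$ we impose $W=a'=1$ and $a=f=W'=f'=0$. After two integrations, (\ref{odes}) becomes a contraction for $(W,f,a/y)$ on a small disc in the complex $y$-plane. The solution is even in $y$, and it is analytic in $y$, $\bar\lambda$ and $B_*$. In particular the bolt is smooth.

Equations (\ref{odes}) imply $h'=h^2+2\Lambda-4k$. The remaining $yy$ component of (\ref{einstein}) is $h'=4u^2+v^2+B^2$. It is therefore equivalent to the vanishing of
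\[
\Gamma=h^2+2\Lambda-4k-4u^2-v^2-B^2 .
\]
Using $k'=-2uk$ and $B'=(h+v)B$, one finds $\Gamma'=2h\Gamma$. So $\rho^2\Gamma$ is constant. At the bolt $\Gamma$ is bounded and $\rho=0$, and hence $\Gamma=0$.

For $\bar\lambda=0$ and $B_*=\beta+\tau$ the solution is (\ref{vac}), which remains valid for small negative $\tau$. Consider parameters close to $(\bar\lambda,B_*)=(0,\sqrt{2\Lambda})$. At that point the disc is a round hemisphere, and $v-u$ has a simple zero at its equator, since $(v-u)'=-B^2$ there. Nearby solutions therefore extend to a zero $y_b$ of $v-u$, which depends smoothly on the parameters.

Write $u_b=u(y_b)$ and $U_b=(4u-f')(y_b)$. The junction conditions (\ref{junction}) at $y_b$ reduce to
\begin{equation}\label{match}
U'=-u_b,\qquad U=U_b .
\end{equation}
The first of equations (\ref{odes}) gives
\begin{equation}\label{sign}
\rho(y_b)\,u_b=3\bar\lambda\int_0^{y_b}\rho W^{-2}\,\dd y .
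\end{equation}
At $\bar\lambda=0$ we thus have $\pt u_b/\pt B_*=0$ and $\pt u_b/\pt\bar\lambda>0$. There also $U_b=\tau$, so $\pt U_b/\pt B_*=\beta/(\beta+\tau)>0$. By the inverse function theorem, $(u_b,U_b)$ takes every value in a neighbourhood of $(0,0)$.

Choose any sufficiently small $U_b>0$, and set $u_b=\frac14(1-2\lambda)U_b$. Adding a constant to $f$, with $g$ and $F$ fixed, preserves the bulk equations. Since $\lambda\ne\frac12$, the constant can be chosen so that $U=U_b$ at the brane. Both conditions (\ref{match}) then hold. By (\ref{sign}), $\bar\lambda$ has the sign of $1-2\lambda$.
\end{proof}

The equations involve $\bar g$ only through $\bar\lambda$. After a constant rescaling, every Einstein metric of the appropriate sign therefore occurs. In particular, a brane with no dilaton coupling in the Einstein frame, $\lambda=0$, supports de Sitter space with a completely regular bulk.

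\end{document}
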